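\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*),font=\normalfont}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\sh}{\mathbin{\#}}
\newcommand{\norm}[1]{\lVert #1\rVert}

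\title{A short proof of the derivative formula\\ in lexicographic functional calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cI$ be a symmetrically normed ideal in a unital $C^*$-algebra, and let $a$ be a self-adjoint element of the algebra.
Nikitopoulos recently proved, for a large class of functions $f$, that $b \mapsto f(a+b)-f(a)$ is a Fr\'echet $C^k$ map from the self-adjoint part of $\cI$ to $\cI$, with derivatives given by his lexicographic functional calculus.
We give a short proof of this theorem in its full generality.
One integral identity, which for monomials is a count of words, yields membership in the ideal, differentiability, and the derivative formula together.
The holomorphic functional calculus, tensor products, and perturbation formulas of the original proof are not needed.
We also prove directly that the theorem covers $C^k$ functions in commutative and finite-dimensional algebras, and Besov and H\"older functions in all algebras.
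The last case rests on an estimate of Peller, for which we give a short proof using the Fej\'er kernel.

\medskip
\noindent\textbf{Keywords:} functional calculus, symmetrically normed ideal, Fr\'echet derivative, divided difference, Varopoulos algebra

\medskip
\noindent\textbf{MSC (2020):} 47A60, 47L20 (Primary); 26E15, 46E35 (Secondary)
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $k \in \N$, and $\cA$ is a nonzero unital $C^*$-algebra with self-adjoint part $\cA_{\sa}$.
Also, $\cI$ is a \textbf{symmetrically normed ideal} of $\cA$.
This means that $\cI$ is a two-sided ideal with a complete norm $\norm{\cdot}_{\cI}$, the inclusion $\cI \to \cA$ has finite norm $C_{\cI}$, and
\[
\norm{xby}_{\cI} \leq \norm{x}\,\norm{b}_{\cI}\norm{y} \qquad (x,y \in \cA, \; b \in \cI).
\]
Given $a \in \cA_{\sa}$ and a continuous function $f \colon \R \to \C$, put
\[
f_{a,\cI}(b) \coloneqq f(a+b)-f(a) \qquad (b \in \cI_{\sa} \coloneqq \cI \cap \cA_{\sa}).
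\]
This map need not be as smooth as $f$.
Even for $\cI = \cA = B(\ell^2)$, there are $C^1$ functions for which it is not differentiable; see \cite{AP2016}.
On the positive side, the following is known.

\begin{theorem}\label{thm.concrete}
In each of the following cases, $f_{a,\cI}$ takes values in $\cI$ and is Fr\'echet $C^k$ with respect to $\norm{\cdot}_{\cI}$, for every $a \in \cA_{\sa}$.
\begin{enumerate}
\item $\cA$ is commutative, and $f \in C^k(\R)$.
\item $\cA$ is finite dimensional, and $f \in C^k(\R)$.
\item $f$ lies in the Besov space $\dot{B}_1^{k,\infty}(\R)$ or in a H\"older space $C_{\loc}^{k,\e}(\R)$ with $\e > 0$.
\end{enumerate}
\end{theorem}

For $\cI = \cA$, the first case is elementary, the second goes back to Daletskii and Krein \cite{DK1956}, and the third is due to Peller \cite{Peller2006} and Nikitopoulos \cite{N2023n}.
For ideals, see \cite{N2023h,N2024,N2026}.
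In \cite{N2026}, Nikitopoulos introduced lexicographic functional calculus (LFC) and deduced all three cases from a single result, Theorem \ref{thm.main} below.
Our purpose is to simplify both the proof of that result and the route from it to Theorem \ref{thm.concrete}.

\subsection{Motivation from monomials}

The derivative of $x \mapsto x^3$ in the direction $b_1$ is $b_1xx+xb_1x+xxb_1$.
Differentiating again in the direction $b_2$ gives the sum of the six arrangements of $x,b_1,b_2$.
In general, each differentiation replaces one $x$ by a new letter.
The resulting sums of words are exactly the values $T_jf$ that LFC predicts for the derivatives of a monomial $f$, and therefore
\begin{equation}\label{eq.idea}
T_jf(x+h)-T_jf(x) = \int_0^1 T_{j+1}f(x+th)[\,\cdot\,,h]\,\dd t, \qquad T_0f(x) = f(x).
\end{equation}
Both sides depend continuously on $f$, so the identity holds for every admissible $f$.
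For $j=0$, it shows that $f(x+h)-f(x) \in \cI$.
For every $j$, it shows that $T_{j+1}f$ is the derivative of $T_jf$.
This is the whole proof.

By comparison, the proof in \cite[\S4.2]{N2026} has three stages.
The polynomial case is taken from a theorem on holomorphic functions \cite[App.~A]{N2026}, which is proved using a multivariate holomorphic calculus in projective tensor powers of $\cA$, perturbation formulas of all orders, and an induction on $k$.
Next, a separate limiting argument establishes the formula $f(a+b)-f(a) = f^{[1]}(a+b,a)\sh b$, which gives membership in $\cI$.
Finally, one checks the hypotheses of a theorem on limits of $C^k$ maps \cite[Thm.~1.85]{HJ2014}.
Identity \eqref{eq.idea} replaces all three stages.

We do keep the reduction to polynomials, an idea of Daletskii and Krein that is built into the hypothesis of the theorem.
The closest earlier argument of this kind is in \cite{N2023n}.
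It also starts from the derivatives of polynomials, but it treats only $\cI = \cA$ and one function class, and it takes its estimates from multiple operator integrals in a von Neumann algebra containing $\cA$.
The thesis \cite{N2024} reaches ideals by combining polynomial approximation with perturbation formulas.
The derivatives of $x^n$ and the device of integrating before passing to a limit are, of course, classical.
Our observation is that nothing else is required.

\subsection{Framework and results}\label{subsec.results}

The definitions in this subsection come from \cite{N2026}.
Write $\cA_{\sa,r} \coloneqq \{x \in \cA_{\sa} : \norm{x} \leq r\}$.
For a polynomial $P(\blambda) = \sum_{\delta} c_{\delta}\blambda^{\delta}$ in $m \geq 2$ variables, set
\[
P(\ba)\sh b \coloneqq \sum_{\delta} c_{\delta}\,a_1^{\delta_1}b_1a_2^{\delta_2}\cdots b_{m-1}a_m^{\delta_m} \in \cI \qquad \big(\ba \in \cA_{\sa}^m, \; b \in \cI^{m-1}\big).
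\]
Let $\alpha = (\alpha_{r,m})_{r>0,\,m \in \N}$ be a family in which $\alpha_{r,m}$ is a norm on $C([-r,r]^m)$ that is allowed to take the value $\infty$.
We apply $\alpha_{r,m}$ to functions on $\R^m$ by restricting them.

\begin{definition}
The family $\alpha$ \textbf{controls polynomial LFC in $\cI$} if every $\alpha_{r,m}$ is finite on polynomials, every $\alpha_{r,1}$ is the supremum norm, and
\begin{equation}\label{eq.control}
\norm{P(\ba)\sh b}_{\cI} \leq C_{\cI}^{m-2}\alpha_{r,m}(P)\prod_{i=1}^{m-1}\norm{b_i}_{\cI} \qquad \big(\ba \in \cA_{\sa,r}^m, \; b \in \cI^{m-1}\big)
\end{equation}
for all $r > 0$, all $m \geq 2$, and all polynomials $P$ in $m$ variables.
\end{definition}

Below, $f^{[j]}$ is the $j$th divided difference of $f$ (subsection \ref{subsec.divdiff}).

\begin{definition}
Suppose $\alpha$ is finite on polynomials.
\begin{enumerate}
\item Consider the space of $\varphi \in C(\R^m)$ for which the seminorms $\alpha_{r,m}(\varphi)$, $r > 0$, are finite, with the topology they generate.
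The closure of the polynomials in it is $C_{\alpha}(\R^m)$.
\item Consider the space of $f \in C^k(\R)$ for which the seminorms $\alpha_{r,j+1}(f^{[j]})$, $r > 0$, $0 \leq j \leq k$, are finite, with the topology they generate.
The closure of the polynomials in it is $C_{\alpha}^k(\R)$.
\end{enumerate}
\end{definition}

If $\alpha$ controls polynomial LFC in $\cI$, then $P \mapsto P(\ba)\sh b$ has a unique continuous extension $\varphi \mapsto \varphi_{\cI,\alpha}(\ba)\sh b$ to $C_{\alpha}(\R^m)$ (Lemma \ref{lem.LFC}).
This extension is the \textbf{$\alpha$-LFC in $\cI$}.
Here is the main theorem of \cite{N2026}.

\begin{theorem}[Nikitopoulos {\cite[\S4.2]{N2026}}]\label{thm.main}
Suppose $\alpha$ controls polynomial LFC in $\cI$, $f \in C_{\alpha}^k(\R)$, and $a \in \cA_{\sa}$.
Then $f_{a,\cI}$ maps $\cI_{\sa}$ into $\cI$, it is Fr\'echet $C^k$ with respect to $\norm{\cdot}_{\cI}$, and
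\[
D^kf_{a,\cI}(b)[b_1,\ldots,b_k] = \sum_{\pi \in S_k} f_{\cI,\alpha}^{[k]}(a+b,\ldots,a+b)\sh\big[b_{\pi(1)},\ldots,b_{\pi(k)}\big]
\]
for all $b,b_1,\ldots,b_k \in \cI_{\sa}$, where $S_k$ is the symmetric group.
\end{theorem}

Section \ref{sec.main} contains the complete proof, including the construction of LFC.
From section \ref{sec.prelim}, it uses only the definition of divided differences and their values \eqref{eq.monomial} on monomials.

Section \ref{sec.app} verifies the hypotheses in concrete cases.
Let $u_{r,m}$ be the supremum norm on $[-r,r]^m$, let $\beta_{r,m}$ be the Varopoulos norm on $[-r,r]^m$ (subsection \ref{subsec.V}), and put
\[
\beta_{r,m}^{\cA}(\varphi) \coloneqq \sup_{\ba \in \cA_{\sa,r}^m}\norm{\varphi}_{V(\sigma(a_1),\ldots,\sigma(a_m))}.
\]

\begin{theorem}[\cite{N2026}]\label{thm.examples}
The following families control polynomial LFC in $\cI$:
\begin{enumerate}
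\item $u$, if $\cA$ is commutative;
\item $((\dim\cA)^{m-1}u_{r,m})_{r,m}$, if $\cA$ is finite dimensional;
\item $\beta^{\cA}$ and $\beta$, for every $\cA$.
\end{enumerate}
For the first two families, $C_{\alpha}^k(\R) = C^k(\R)$.
\end{theorem}

\begin{theorem}[\cite{N2026}]\label{thm.Besov}
The space $VC^k(\R) \coloneqq C_{\beta}^k(\R)$ contains $\dot{B}_1^{k,\infty}(\R)$ and every $C_{\loc}^{k,\e}(\R)$ with $\e > 0$.
\end{theorem}

Theorems \ref{thm.main}--\ref{thm.Besov} together give Theorem \ref{thm.concrete}.
The proof of Theorem \ref{thm.Besov} in \cite{N2026} quotes Peller's tensor decomposition of $f^{[k]}$ \cite{Peller2006}, whose detailed proof occupies an appendix of \cite{N2023h}.
We prove the estimate that is needed (Proposition \ref{prop.Peller}) by splitting a divided difference into a part near the diagonal and a part away from it.
Such a splitting was used to estimate Schur multipliers by McDonald and Sukochev \cite{MS2022} and, in higher order, by Caspers and Huisman \cite{CH2025}.
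Those papers work with wavelets, a compactly supported cutoff, and block-diagonal estimates.
We take the Fej\'er kernel as the cutoff, so that Fourier inversion alone handles the part near the diagonal.

\section{Preliminaries}\label{sec.prelim}

\subsection{Divided differences}\label{subsec.divdiff}

At distinct points, divided differences are defined by $f^{[0]} \coloneqq f$ and
\begin{equation}\label{eq.recursion}
(\lambda_j-\lambda_{j+1})\,f^{[j]}(\lambda_1,\ldots,\lambda_{j+1}) = f^{[j-1]}(\lambda_1,\ldots,\lambda_j)-f^{[j-1]}(\lambda_1,\ldots,\lambda_{j-1},\lambda_{j+1}).
\end{equation}
If $f \in C^j(\R)$, then $f^{[j]}$ extends to a continuous symmetric function on $\R^{j+1}$, given by the classical Hermite--Genocchi formula \cite[Ch.~4, \S7]{DL1993}:
\begin{equation}\label{eq.HG}
f^{[j]}(\blambda) = \int_{\Delta_j} f^{(j)}(\mathbf{t}\cdot\blambda)\,\dd\mathbf{t}.
\end{equation}
Here $\Delta_j \coloneqq \{\mathbf{t} \in [0,1]^{j+1} : \sum_i t_i = 1\}$ carries the uniform measure of mass $1/j!$.
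Since $(x^d-y^d)/(x-y) = \sum_{p+q=d-1}x^py^q$, induction on $j$ gives
\begin{equation}\label{eq.monomial}
(\lambda^n)^{[j]}(\blambda) = \sum_{|\delta| = n-j}\lambda_1^{\delta_1}\cdots\lambda_{j+1}^{\delta_{j+1}}.
\end{equation}
The sum has $\binom{n}{j}$ terms, and it is empty if $n < j$.

\subsection{The Varopoulos algebra}\label{subsec.V}

Let $\Omega_1,\ldots,\Omega_m \subseteq \R$ be compact.
The \textbf{Varopoulos algebra} $V = V(\Omega_1,\ldots,\Omega_m)$ \cite{Varopoulos1967} consists of the functions
\begin{equation}\label{eq.V}
\varphi(\blambda) = \sum_{n=1}^{\infty} v_{1,n}(\lambda_1)\cdots v_{m,n}(\lambda_m), \quad \text{where } v_{i,n} \in C(\Omega_i) \text{ and } \sum_{n=1}^{\infty}\prod_{i=1}^m\norm{v_{i,n}}_{\infty} < \infty.
\end{equation}
The norm $\norm{\varphi}_V$ is the infimum of the last sum over all such representations, and it is $\infty$ if there is none.
It dominates the supremum norm and does not increase when a dummy variable is added.
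Multiplying representations shows that the norm is submultiplicative.
Concatenating them shows that absolutely convergent series converge, so $V$ is a Banach algebra.

When every $\Omega_i$ is $[-r,r]$, we denote the norm by $\beta_{r,m}$.
If $K \subseteq \R^d$ is a compact box and $v_1,\ldots,v_m \in C([-r,r]\times K)$, then
\begin{equation}\label{eq.integral}
\beta_{r,m}\bigg(\blambda \mapsto \int_K \prod_{i=1}^m v_i(\lambda_i,s)\,\dd s\bigg) \leq \int_K\prod_{i=1}^m\norm{v_i(\cdot,s)}_{\infty}\,\dd s,
\end{equation}
because the integrand is a continuous $V$-valued function of $s$.

\section{LFC and higher derivatives}\label{sec.main}

In this section, $\alpha$ controls polynomial LFC in $\cI$.

\subsection{Construction of LFC}

\begin{lemma}\label{lem.LFC}
Let $m \geq 2$.
The map $P \mapsto P(\ba)\sh b$ has a unique continuous linear extension $\varphi \mapsto \varphi_{\cI,\alpha}(\ba)\sh b$ to $C_{\alpha}(\R^m)$, and the extension still satisfies \eqref{eq.control}.
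The multilinear map $b \mapsto \varphi_{\cI,\alpha}(\ba)\sh b$ from $\cI^{m-1}$ to $\cI$ depends norm-continuously on $\ba \in \cA_{\sa}^m$.
\end{lemma}

\begin{proof}
For polynomials, continuity in $\ba$ holds because $x_1b_1x_2\cdots b_{m-1}x_m$ is a bounded multilinear function from $\cA^m\times\cI^{m-1}$ to $\cI$.
If a net of polynomials converges to $\varphi$, then by \eqref{eq.control} the associated multilinear maps are Cauchy in norm, uniformly for $\ba$ in each $\cA_{\sa,r}^m$.
Since $\cI$ is complete, they converge.
The limit is continuous in $\ba$, is independent of the net, is linear in $\varphi$, and inherits \eqref{eq.control}.
Uniqueness follows from density.
\end{proof}

\subsection{The derivative formula}

Let $g \in C_{\alpha}^k(\R)$.
Divided differences of polynomials are polynomials, so $g^{[j]} \in C_{\alpha}(\R^{j+1})$ for $j \leq k$.
For $x \in \cA_{\sa}$, we may thus define $T_0g(x) \coloneqq g(x)$ and
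\[
T_jg(x)[b_1,\ldots,b_j] \coloneqq \sum_{\pi \in S_j} g_{\cI,\alpha}^{[j]}(x,\ldots,x)\sh\big[b_{\pi(1)},\ldots,b_{\pi(j)}\big] \qquad (1 \leq j \leq k).
\]
For $j \geq 1$, Lemma \ref{lem.LFC} says that $T_jg(x)$ is a bounded $j$-linear map from $\cI_{\sa}^j$ to $\cI$ that depends norm-continuously on $x$.
In particular, the integral below exists as a Riemann integral in $\cI$.

\begin{lemma}[Integral identity]\label{lem.key}
If $g \in C_{\alpha}^k(\R)$, $0 \leq j < k$, $x \in \cA_{\sa}$, $h \in \cI_{\sa}$, and $b \in \cI_{\sa}^j$, then
\begin{equation}\label{eq.key}
T_jg(x+h)[b]-T_jg(x)[b] = \int_0^1 T_{j+1}g(x+th)[b,h]\,\dd t.
\end{equation}
(For $j=0$, the list $b$ is empty.)
\end{lemma}

\begin{proof}
View both sides as $\cA$-valued linear functions of $g$, and fix $r > \norm{x}+\norm{h}$.
The left side is bounded by a constant times $\alpha_{r,j+1}(g^{[j]})$.
For $j = 0$ this holds because $\alpha_{r,1}$ is the supremum norm, and for $j \geq 1$ it holds by Lemma \ref{lem.LFC}.
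By the same lemma, the right side is bounded by a constant times $\alpha_{r,j+2}(g^{[j+1]})$.
Both sides are therefore continuous on $C_{\alpha}^k(\R)$, and it suffices to treat $g(\lambda) = \lambda^n$.

In this case, \eqref{eq.monomial} gives
\[
T_jg(x)[b] = \sum_{\pi \in S_j}\;\sum_{|\delta| = n-j} x^{\delta_1}b_{\pi(1)}x^{\delta_2}\cdots b_{\pi(j)}x^{\delta_{j+1}}.
\]
Regard $x,b_1,\ldots,b_j,h$ as distinct letters.
The sum runs over all words of length $n$ in which each $b_i$ occurs once and every other letter is $x$.
By the product rule, differentiating in the direction $h$ replaces one $x$ by $h$ in all possible ways.
This produces each word of $T_{j+1}g(x)[b,h]$ exactly once, namely from the word obtained by changing its $h$ back to $x$.
Hence
\[
\frac{\dd}{\dd t}\,T_jg(x+th)[b] = T_{j+1}g(x+th)[b,h]
\]
in $\cA$.
Integrating over $[0,1]$ gives \eqref{eq.key}, since the bounded inclusion $\cI \to \cA$ preserves integrals.
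\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
For $j = 0$, identity \eqref{eq.key} expresses $f(a+h)-f(a)$ as an integral in $\cI$.
Thus $F_0 \coloneqq f_{a,\cI}$ takes values in $\cI$.
For $1 \leq j \leq k$, the map $F_j(c) \coloneqq T_jf(a+c)$ is continuous on $\cI_{\sa}$.
For $0 \leq j < k$ and $c,h \in \cI_{\sa}$, identity \eqref{eq.key} gives
\[
\big\|F_j(c+h)-F_j(c)-F_{j+1}(c)[\,\cdot\,,h]\big\| \leq \norm{h}_{\cI}\sup_{0 \leq t \leq 1}\big\|F_{j+1}(c+th)-F_{j+1}(c)\big\| = o(\norm{h}_{\cI}).
\]
The unmarked norms are those of $\cI$-valued multilinear maps on $\cI_{\sa}$; for $j=0$, the one on the left is $\norm{\cdot}_{\cI}$.
Hence $DF_j = F_{j+1}$ for all $j<k$.
It follows that $F_0$ is $C^k$ and $D^kF_0 = F_k$.
\end{proof}

\section{Application to concrete classes of functions}\label{sec.app}

\subsection{Families that control LFC}

The next lemma takes the place of the identification of $V$ with a projective tensor product in \cite{N2026}.
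Its proof is the usual partition-of-unity argument for the approximation property of $C(\Omega)$; cf.\ \cite[Ch.~4]{Ryan2002}.

\begin{lemma}\label{lem.series}
Let $m \geq 2$, $\ba \in \cA_{\sa}^m$, and $b \in \cI^{m-1}$.
If $\varphi \in V = V(\sigma(a_1),\ldots,\sigma(a_m))$ is written as in \eqref{eq.V}, then
\begin{equation}\label{eq.series}
S(\varphi) \coloneqq \sum_{n=1}^{\infty} v_{1,n}(a_1)\,b_1\cdots b_{m-1}\,v_{m,n}(a_m) \in \cI
\end{equation}
does not depend on the representation, and $\norm{S(\varphi)}_{\cI} \leq C_{\cI}^{m-2}\norm{\varphi}_V\prod_i\norm{b_i}_{\cI}$.
\end{lemma}

\begin{proof}
Given $\e > 0$, choose a continuous partition of unity $(e_{i,t})_t$ on $\sigma(a_i)$, indexed by finitely many points $t \in \sigma(a_i)$, with $e_{i,t}$ supported in $[t-\e,t+\e]$.
Put $E_iv \coloneqq \sum_t v(t)\,e_{i,t}$.
Then $\norm{E_iv}_{\infty} \leq \norm{v}_{\infty}$, and $E_iv \to v$ uniformly as $\e \to 0$ for continuous $v$.
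Expanding the finite sums gives
\[
\sum_{n=1}^{\infty}(E_1v_{1,n})(a_1)\,b_1\cdots b_{m-1}\,(E_mv_{m,n})(a_m) = \sum_{\mathbf{t}}\varphi(\mathbf{t})\,e_{1,t_1}(a_1)\,b_1\cdots b_{m-1}\,e_{m,t_m}(a_m).
\]
The right side does not involve the representation.
The $n$th term on the left has $\cI$-norm at most $C_{\cI}^{m-2}\prod_i\norm{v_{i,n}}_{\infty}\prod_i\norm{b_i}_{\cI}$, so the left side tends to \eqref{eq.series} by dominated convergence.
Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.examples}]
(i) If $\cA$ is commutative, then $P(\ba)\sh b = P(a_1,\ldots,a_m)\,b_1\cdots b_{m-1}$.
By the Gelfand representation, $\norm{P(a_1,\ldots,a_m)} \leq u_{r,m}(P)$ for $\ba \in \cA_{\sa,r}^m$, which gives \eqref{eq.control}.

(iii) We have $u \leq \beta^{\cA} \leq \beta$, by taking scalar $a_i$ and by restricting representations.
The three families agree for $m = 1$ and are finite on polynomials.
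Representing a polynomial by its monomials gives $S(P) = P(\ba)\sh b$, so Lemma \ref{lem.series} yields \eqref{eq.control}.

(ii) Each $\sigma(a_i)$ has at most $\dim\cA$ points, since $C(\sigma(a_i))$ embeds in $\cA$.
On the product of the spectra,
\[
\varphi(\blambda) = \sum_{\mu_2,\ldots,\mu_m}\varphi(\lambda_1,\mu_2,\ldots,\mu_m)\,1_{\{\mu_2\}}(\lambda_2)\cdots1_{\{\mu_m\}}(\lambda_m).
\]
Hence $\beta_{r,m}^{\cA} \leq (\dim\cA)^{m-1}u_{r,m}$, and (iii) applies.

Finally, let $f \in C^k(\R)$.
Approximate $f^{(k)}$ locally uniformly by polynomials and integrate $k$ times.
This gives polynomials $p_n$ with $p_n^{(j)} \to f^{(j)}$ locally uniformly for all $j \leq k$.
By \eqref{eq.HG}, $p_n^{[j]} \to f^{[j]}$ locally uniformly too, which proves the last assertion.
\end{proof}

By continuity in $\varphi$, the proof also identifies the LFC in each case.
In case (i), it is $\varphi(a_1,\ldots,a_m)\,b_1\cdots b_{m-1}$, so the derivative in Theorem \ref{thm.main} is $f^{(k)}(a+b)\,b_1\cdots b_k$.
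In cases (ii) and (iii), it is $S(\varphi)$, which in case (ii) equals the finite sum $\sum_{\blambda}\varphi(\blambda)\,1_{\{\lambda_1\}}(a_1)\,b_1\cdots b_{m-1}\,1_{\{\lambda_m\}}(a_m)$.

\begin{remark}[Multiple operator integrals]
One more family, $\nu$, is used in \cite{N2026}.
It is defined like $\beta$, but the series in \eqref{eq.V} are replaced by integrals over a $\sigma$-finite measure space, and the factors need only be jointly measurable.
Thus $u \leq \nu \leq \beta$.
This case is already covered.
Take such an integral representation of a polynomial $P$, and apply in each variable the operator $E$ from the proof of Lemma \ref{lem.series}, built on $[-r,r]$.
The result is an integral in a finite-dimensional subspace of $V$, so $\beta_{r,m}(E^{\otimes m}P) \leq \nu_{r,m}(P)$.
As $\e \to 0$, $E^{\otimes m}P \to P$ in $V$, monomial by monomial.
Hence $\nu = \beta$ on polynomials.
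Since $V$ is complete and $u \leq \nu$, it follows that $C_{\nu}(\R^m) = C_{\beta}(\R^m)$ and $C_{\nu}^k(\R) = VC^k(\R)$.
For these functions, \eqref{eq.series} is by definition the multiple operator integral.
The argument is a form of the classical fact that $V$ embeds isometrically in its tilde algebra; see \cite{Saeki1981}.
\end{remark}

\subsection{Besov and H\"older functions}

We use two textbook facts about a tempered distribution $g$ whose Fourier transform is supported in $[-\tau,\tau]$.
First, $g$ is an entire function (Paley--Wiener).
Second, if $g$ is bounded on $\R$, then $\norm{g^{(j)}}_{\infty} \leq \tau^j\norm{g}_{\infty}$ (Bernstein's inequality \cite[Ch.~11]{Boas1954}).

\begin{proposition}[Peller's estimate]\label{prop.Peller}
Define $c_0 \coloneqq 1$ and $c_j \coloneqq 4^j/j!+2jc_{j-1}/3$.
If $g$ is bounded and continuous and $\widehat{g}$ is supported in $[-\tau,\tau]$, where $\tau>0$, then
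\[
\beta_{r,j+1}\big(g^{[j]}\big) \leq c_j\tau^j\norm{g}_{\infty} \qquad (r > 0, \; j \geq 0).
\]
\end{proposition}

\begin{proof}
Since $r$ is arbitrary, we may rescale so that $\tau = 1$ and $\norm{g}_{\infty} \leq 1$.
The case $j = 0$ is clear.
Let $j \geq 1$, and assume the estimate for $j-1$.
The Fej\'er kernel
\[
\kappa(t) \coloneqq \frac{2-2\cos t}{t^2} = \int_{-1}^1(1-|s|)\,e^{\ii st}\,\dd s
\]
is nonnegative and has integral $2\pi$.
Integration by parts gives
\[
1-\kappa(t) = t\,w(t), \qquad w(t) \coloneqq \int_0^1(1-s)^2\sin(st)\,\dd s.
\]
Denote the variables of $g^{[j]}$ by $(x,y) = (x,y_1,\ldots,y_j)$, and put $\kappa_{\ell} \coloneqq \kappa(y_{\ell}-x)$ and $w_{\ell} \coloneqq w(y_{\ell}-x)$.
Since $e^{\ii s(y_{\ell}-x)}$ is a product of unimodular functions of one variable, \eqref{eq.integral} shows that $\kappa_{\ell}$ and $w_{\ell}$ have Varopoulos norms at most $1$ and $1/3$, respectively.
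Telescoping $1-\kappa_1\cdots\kappa_j$ gives
\begin{equation}\label{eq.split}
g^{[j]} = g^{[j]}\kappa_1\cdots\kappa_j+\sum_{\ell=1}^j\big((y_{\ell}-x)\,g^{[j]}\big)\,w_{\ell}\,\kappa_1\cdots\kappa_{\ell-1}.
\end{equation}
By \eqref{eq.recursion} and symmetry, $(y_{\ell}-x)\,g^{[j]}$ is a difference of two copies of $g^{[j-1]}$.
The sum over $\ell$ therefore has norm at most $2jc_{j-1}/3$.

It remains to estimate $\Psi \coloneqq g^{[j]}\kappa_1\cdots\kappa_j$.
By \eqref{eq.HG} and Bernstein's inequality, $|g^{[j]}| \leq 1/j!$.
Hence
\[
H(x,s) \coloneqq \frac{1}{(2\pi)^j}\int_{\R^j}\Psi(x,y)\,e^{-\ii s\cdot y}\,\dd y
\]
satisfies $|H| \leq 1/j!$.
It is continuous, by dominated convergence after the substitution $y_{\ell} \mapsto x+y_{\ell}$.
Moreover, $H(x,s) = 0$ if some $|s_{\ell}| > 2$.
To see this, insert \eqref{eq.HG} and integrate first in $y_{\ell}$.
The function being transformed is $g^{(j)}(ty_{\ell}+z)\,\kappa(y_{\ell}-x)$, with $t \in [0,1]$ and $z \in \R$.
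It is the product of a bounded function and an integrable function whose Fourier transforms are both supported in $[-1,1]$, so its own transform vanishes outside $[-2,2]$.
Fourier inversion now gives
\[
\Psi(x,y) = \int_{[-2,2]^j}H(x,s)\,e^{\ii s_1y_1}\cdots e^{\ii s_jy_j}\,\dd s.
\]
By \eqref{eq.integral}, $\beta_{r,j+1}(\Psi) \leq 4^j/j!$.
Adding the two bounds in \eqref{eq.split} completes the induction.
\end{proof}

\begin{lemma}\label{lem.sum}
If $f_n \in VC^k(\R)$ and $\sum_n\beta_{r,j+1}(f_n^{[j]}) < \infty$ for all $r > 0$ and $0 \leq j \leq k$, then $\sum_n f_n$ converges locally uniformly to a member of $VC^k(\R)$.
In particular, entire functions belong to $VC^k(\R)$.
\end{lemma}

\begin{proof}
Since $f_n^{(j)}(x) = j!\,f_n^{[j]}(x,\ldots,x)$, the series and its first $k$ derivatives converge locally uniformly.
Let $f \in C^k(\R)$ be the sum.
By \eqref{eq.HG}, $f^{[j]} = \sum_n f_n^{[j]}$ pointwise, and by completeness of $V$, this holds in each norm $\beta_{r,j+1}$.
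As $VC^k(\R)$ is closed, it contains $f$.
For an entire function, apply this to its Taylor series, noting that $\beta_{r,j+1}((\lambda^n)^{[j]}) \leq \binom{n}{j}r^{n-j}$ by \eqref{eq.monomial}.
\end{proof}

\begin{definition}
Fix a smooth $\eta \colon \R \to [0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$, and put $\eta_n(\xi) \coloneqq \eta(2^{-n}\xi)-\eta(2^{1-n}\xi)$.
A tempered distribution $f$ belongs to $\dot{B}_1^{k,\infty}(\R)$ if
\[
\sum_{n \in \Z}2^{nk}\norm{\check{\eta}_n\ast f}_{\infty} < \infty,
\]
where the check denotes the inverse Fourier transform.
A function belongs to $C_{\loc}^{k,\e}(\R)$ if it is $C^k$ and its $k$th derivative is $\e$-H\"older on each compact interval.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm.Besov}]
For a tempered distribution $f$, put $f_0 \coloneqq \check{\eta}\ast f$ and $f_n \coloneqq \check{\eta}_n\ast f$ for $n \geq 1$.
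Then $f = \sum_{n \geq 0}f_n$ as distributions.
The Fourier transform of $f_n$ is supported in $[-2^{n+1},2^{n+1}]$, so $f_n$ is entire and belongs to $VC^k(\R)$.
By Proposition \ref{prop.Peller} and Lemma \ref{lem.sum}, $f \in VC^k(\R)$ whenever
\begin{equation}\label{eq.LP}
\sum_{n \geq 1}2^{nk}\norm{\check{\eta}_n\ast f}_{\infty} < \infty.
\end{equation}
This covers $\dot{B}_1^{k,\infty}(\R)$.

Now let $f \in C_{\loc}^{k,\e}(\R)$, where we may assume $\e \leq 1$.
For $N \in \N$, put $g(x) \coloneqq \eta(x/N)f(x)$, so that $g^{(k)}$ is $\e$-H\"older on all of $\R$.
All moments of $\check{\eta}_n(y) = 2^n\check{\eta}_0(2^ny)$ vanish, because $\eta_n = 0$ near the origin.
Subtracting from $g(x-y)$ its Taylor polynomial of degree $k$ at $y=0$ therefore gives
\[
|(\check{\eta}_n\ast g)(x)| \leq C\int_{\R}|\check{\eta}_n(y)|\,|y|^{k+\e}\,\dd y = C'\,2^{-n(k+\e)},
\]
with constants independent of $n$ and $x$.
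Thus $g$ satisfies \eqref{eq.LP} and lies in $VC^k(\R)$.
Since $g = f$ on $[-N,N]$, we have $\beta_{r,j+1}((f-g)^{[j]}) = 0$ for $r < N$ and $j \leq k$.
Letting $N \to \infty$ shows that $f \in VC^k(\R)$.
\end{proof}

\end{document}
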